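# Fully nonlinear space-time quasicrystals in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autoresonant excitation of space-time quasicrystals of arbitrary amplitude, with any number $N$ of phases, is proved for the repulsive Gross-Pitaevskii equation on a ring. A prescribed potential made of $N$ chirped traveling waves of small amplitude $\varepsilon$ takes the uniform condensate to within $O(\varepsilon^{1/2}\ln\varepsilon^{-1})$ of almost any $N$-phase state, and of every two-phase state. All phases stay locked to the drive. The excitation time is $O(\varepsilon^{-1})$, which is the optimal order and improves on the time $\varepsilon^{-4/3}$ imposed by the threshold for constant chirp rates. The estimates hold for the full partial differential equation.

## I. Introduction

A multiphase solution of the Gross-Pitaevskii (GP) equation on a ring is periodic in space and, for incommensurate frequencies, ordered but aperiodic in time. Friedland and Shagalov [1] proposed creating such *space-time quasicrystals* in a Bose-Einstein condensate (BEC) by *autoresonance*, the continuing phase locking of a nonlinear wave to a weak chirped drive. They demonstrated two-phase excitation in simulations and derived a weakly nonlinear averaged model. The model gave necessary conditions on the chirp rates $\alpha$ and a threshold $\varepsilon\propto|\alpha|^{3/4}$ on the driving amplitude. Because of this threshold, a finite frequency shift takes a time of order $\varepsilon^{-4/3}$. They left three or more phases as an open direction.

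Other multiphase studies also combine simulations with small-amplitude theory. They include the stage-by-stage excitation of nonlinear Schrödinger waves by additive forcing [2], plasma waves [3], and later work on the Korteweg-de Vries equation, with a two-phase theory and four-phase simulations [4]. Fully nonlinear averaged theories exist for a single phase [5]. In control theory, Nersesyan [6] recently proved that the equation on a ring can be steered between arbitrary states of equal norm in any time. That result places no bound on the potential and does not concern phase locking.

Here we prove that weak driving reaches quasicrystals of *any amplitude* and *any number of phases*, in the shortest possible time up to a constant. The proof has three new parts:

- An exact formula shows that the coupling of each phase to its driving wave never vanishes.
- A suitable chirp reaches the target without crossing any resonance among the driven phases.
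- The infinitely many undriven modes, whose resonances are crossed, stay small and do not break the locking.

We take the idea of opening modes in stages from Ref. [2]. Nonuniform chirps for a single oscillator were analyzed in Ref. [7]. The nondegeneracy of the frequencies is an auxiliary fact, which we derive by the method of Krichever and of Bikbaev and Kuksin [8]. Our deformations of the spectrum are of the kind studied in Ref. [9]. Appendix A uses separated variables as in the theory of form factors [10], and Appendix B builds on the usual ideas of averaging with passage through resonance [11].

Section II defines the drive and states the result. Section III develops the theory at finite amplitude, and Sec. IV constructs the chirp. Section V concludes, and the two longer calculations are in the Appendices.

## II. Quasicrystals in a BEC via shaped driving

We consider the repulsive GP equation with a driving potential, the case simulated in Ref. [1]:

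$$i\varphi_t+\varphi_{xx}-2|\varphi|^2\varphi=f(x,t)\varphi. \tag{1}$$

By rescaling we take the period to be $2\pi$, and $\langle\cdot\rangle$ denotes the spatial average. The mean density $M=\langle|\varphi|^2\rangle$ is conserved. The undriven energy is $E=\langle|\varphi_x|^2+|\varphi|^4\rangle$.

We use the global normal form of the undriven equation [12,13]. It is a real analytic canonical diffeomorphism $\varphi\mapsto(z_n)_{n\in\mathbb Z}$ from the Sobolev space $H^1$ onto the sequences with $\|z\|^2=\sum(1+n^2)|z_n|^2<\infty$. In terms of the actions $I_n=|z_n|^2$, we have $M=\sum I_n$, the momentum is $\mathcal P=\sum nI_n$, and $E$ is an analytic function of the actions alone. With $\omega_n=\partial E/\partial I_n$, the map $I\mapsto(\omega_n-n^2)$ is analytic from the norm $\sum(1+n^2)|I_n|$ to the supremum norm. The uniform condensate has $I_0=M$.

While $z_0\neq0$, we remove the overall phase by setting $w_n=z_n\bar z_0/|z_0|=\sqrt{I_n}\,e^{-i\theta_n}$ for $n\ne0$. At fixed $M$, Eq. (1) becomes

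$$i\dot w_n=\Omega_n(I)w_n+\frac{\partial V}{\partial\bar w_n},\qquad \Omega_n=\omega_n-\omega_0,\qquad V=\langle f|\varphi|^2\rangle. \tag{2}$$

Let $K$ be a set of $N$ nonzero integer wave numbers, and let $k$ be the vector they form. Let $\Sigma_K$ be the simplex where $I_j\ge0$ for $j\in K$, $I_0=M-\sum_K I_j>0$, and all other actions vanish. Each interior point defines an *$N$-phase state*, that is, an invariant torus $\mathcal T(I)$ of solutions with density

$$|\varphi|^2=M+2\sum_{j\in K}c_j(I)\cos(jx-\theta_j)+\dots \tag{3}$$

The dots stand for the other integer combinations of the phases $jx-\theta_j$. We write $L=\ln(1/\varepsilon)$, and $C$ denotes positive constants independent of $\varepsilon$.

**Main result.** *Fix any $M>0$ and any $K$. The following holds for almost every interior point $I^*$ of $\Sigma_K$, and for every interior point if $N\le2$. For all sufficiently small $\varepsilon$, the drive (7), (8) below consists of at most $N$ traveling waves of amplitude at most $C\varepsilon$, and it lasts a time $T\le C/\varepsilon$. Let $\varphi$ solve Eq. (1), have mean density $M$, and start within $\varepsilon^{1/2}$ of the uniform state in $H^1$. Then it follows the prescribed actions $J_j$ and driving phases $\psi_j$,*

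$$|I_j-J_j|\le C\varepsilon^{3/4}L,\qquad \big|w_j-\sqrt{J_j}\,e^{-i\psi_j}\big|\le C\varepsilon^{1/6}L, \tag{4}$$

*for $j\in K$ and $0\le t\le T$. After the drive ends,*

$$\operatorname{dist}_{H^1}\big(\varphi(t),\mathcal T(I^*)\big)\le C\varepsilon^{1/2}L\qquad\text{for all }t\ge T. \tag{5}$$

The drive follows a path from $I=0$ to $I^*$, constructed in Sec. IV independently of $\varepsilon$. The path consists of finitely many arcs $I(s)$, $0\le s\le\ell$, with $s$ decreasing toward the target. Each arc lies in a face $\Sigma_{K'}$, $K'\subset K$. It is traversed in one *stage*, during which the slow time $\tau=\varepsilon(t-t_{\rm start})$ runs from 0 to 1. Define

$$J(\tau)=I\Big(\ell\cos^2\frac{\pi\tau}2\Big),\qquad g=\sin\pi\tau,\qquad \chi=\min(1,\tau\varepsilon^{-1/3}). \tag{6}$$

With $J'=dJ/d\tau$, the drive in this stage is

$$f=\varepsilon\sum_{j\in K'}\frac{\chi g\cos(jx-\psi_j)-J_j'\sin(jx-\psi_j)}{c_j(J)}, \tag{7}$$

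$$\dot\psi_j=\Omega_j(J)+\varepsilon\chi g\sum_{i\in K'}\frac{\partial\ln c_i}{\partial I_j}(J). \tag{8}$$

The phases $\psi_j$ are continuous between stages, and their initial values are arbitrary. No feedback is used.

The order of $T$ cannot be improved. Equation (1) gives $|\dot E|\le2\max|f_x|\,(M\langle|\varphi_x|^2\rangle)^{1/2}$, while $\langle|\varphi_x|^2\rangle\le E-M^2$. Hence

$$\sqrt{E(T)-M^2}-\sqrt{E(0)-M^2}\le\sqrt M\int_0^T\max_x|f_x|\,dt. \tag{9}$$

Every nonuniform target has $E>M^2$. Any potential with $f_x=O(\varepsilon)$ therefore needs a time of order at least $1/\varepsilon$ to reach it.

## III. Fully nonlinear theory

We now study $\Omega(I)$ and $c_j(I)$ without expanding in the amplitudes, starting from standard spectral facts [12,14]. Let $S=K\cup\{0\}$. For $I$ in the closure of $\Sigma_K$, the Zakharov-Shabat operator has disjoint real gaps $G_n=[\lambda_n^-,\lambda_n^+]$, $n\in S$. Their endpoints are continuous in $I$, and analytic while the gap is open. The length $\gamma_n$ vanishes exactly when $I_n=0$. We scale $\lambda$ so that the plane wave $ae^{inx}$ has gap endpoints $n\pm2|a|$.

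Put $R=\prod_S(\lambda-\lambda_n^-)(\lambda-\lambda_n^+)$ and $y=\sqrt R\sim\lambda^{N+1}$. The quasimomentum $p(\lambda)$ is analytic outside the gaps, and

$$p'=P/y,\qquad P=\prod_{n\in S}(\lambda-\lambda_n),\qquad\lambda_n\in G_n. \tag{10}$$

On the two banks of $G_n$ it equals $n\pm ih(\lambda)$, with $h\ge0$, and

$$I_n=\frac1{2\pi}\int_{G_n}h\,d\lambda,\qquad p=\lambda-\frac{2M}\lambda-\frac{2\mathcal P}{\lambda^2}-\frac{2E}{\lambda^3}-\dots \tag{11}$$

For $n\notin S$, we write $\lambda_n$ for the closed gap, where $p(\lambda_n)=n$.

Assume first that all gaps in $S$ are open. By compactness they are bounded and uniformly separated, and $\asymp$ will denote two-sided bounds uniform in $I$. Contour integrals include the factor $1/2\pi i$. Let $\delta$ be a variation of the actions at fixed $\lambda$. Since $\delta p$ changes sign across each gap, $y\,\delta p$ is a polynomial of degree at most $N$. Thus, for some real $r_n$,

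$$\delta p=p'\sum_{n\in S}\frac{r_n}{\lambda-\lambda_n},\qquad\sum r_n=-2\delta M,\qquad\oint_{G_n}\delta p\,d\lambda=-2\delta I_n. \tag{12}$$

Define $q=\lambda^2+O(1/\lambda)$ by $q'=Q/y$, where the polynomial $Q$ makes $q$ single valued outside the gaps. The period conditions fix the $N$ free coefficients of $Q$, because a nonzero polynomial of degree below $N$ cannot vanish in every gap. The mean of $q$ on the two banks of $G_n$ is a constant $q_n$, so $(q-q_n)\delta p$ is analytic near $G_n$. Integrating $q\,\delta p$ around a large circle gives $\delta E=\sum q_n\delta I_n$, so $q_n=\omega_n$. Adding a gap and letting it close shows that $\omega_n=q(\lambda_n)$ for $n\notin S$.

Next write

$$v=\frac{dq}{dp}=\frac QP=2\lambda+\text{const}-\sum_{n\in S}\frac{\kappa_n}{\lambda-\lambda_n}. \tag{13}$$

For real $a$, the integral of $(Q-aP)/y$ over each gap vanishes. So $Q-aP$, of degree $N+2$, has a zero inside each of the $N+1$ gaps, and all its zeros are real. Hence $\operatorname{Im}v>0$ in the upper half-plane, and $\kappa_n\ge0$. These zeros and the expansion of $q$ also bound $Q$ uniformly.

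On $G_n$, average with the weight $|P/[(\lambda-\lambda_n)y]|$, which is comparable to the arcsine weight. The period condition for $p$ says that the mean of $\lambda$ is $\lambda_n$. This gives $|R(\lambda_n)|\asymp\gamma_n^2$ and, after integrating Eq. (11) by parts, $I_n\asymp\gamma_n^2$. Let $v_n$ be $v$ without its $n$th pole. The period condition for $q$ reads

$$\kappa_n=\text{mean of }(\lambda-\lambda_n)\,[v_n(\lambda)-v_n(\lambda_n)]. \tag{14}$$

Since $2\le v_n'\le C$ on $G_n$, we obtain $\kappa_n\asymp\gamma_n^2$ and

$$W_n\equiv\frac{|R(\lambda_n)|}{\kappa_nP'(\lambda_n)^2}\asymp1. \tag{15}$$

Inside $G_n$, the function $v$ increases on both sides of its pole and takes every real value. Therefore $v(\lambda_n^-)<v(\lambda_n^+)$, and $v$ increases along the whole spectrum. It follows that *$\omega_n$ is strictly convex in $n$.*

Now take $\delta M=0$ and, following Ref. [8], consider

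$$\eta_n=q'\delta p-p'(\delta q-\delta\omega_n). \tag{16}$$

This function has no jump across $G_n$. Near an endpoint $e$, both $\delta p+p'\delta e$ and $\delta q-\delta\omega_n+q'\delta e$ are $O(|\lambda-e|^{1/2})$, so $\eta_n$ is bounded. It is thus analytic near $G_n$, and $\eta_n(\lambda_n)=r_n/W_n$.

The function $\delta p\,(\delta q-v\,\delta p)$ is $O(\lambda^{-3})$ at infinity, and near $G_n$ it equals $\delta\omega_n\delta p-\eta_n\delta p/p'$. Its integrals around the gaps sum to zero. For the symmetric matrix $A=-\partial\Omega/\partial I$ at fixed $M$, this yields

$$\delta I\cdot A\,\delta I=\frac12\sum_{n\in S}\frac{r_n^2}{W_n}\ge C^{-1}|\delta I|^2, \tag{17}$$

where the inequality follows from Eqs. (12) and (15).

These relations extend by continuity to the faces of $\Sigma_K$. When gap $j$ closes, the zeros of $P$ and $Q$ in it cancel against $y$, and Eqs. (12), (14) give

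$$\delta I_j=-\tfrac12p'(\lambda_j)r_j,\qquad W_j=\frac2{p'(\lambda_j)^2\,v'(\lambda_j)}. \tag{18}$$

Here $p$ and $v$ belong to the limiting spectrum, and $p'(\lambda_j)>0$. In the uniform state, $p=\sqrt{\lambda^2-4M}$, $v=2\lambda-4M/\lambda$ and $W_0=1$. Therefore

$$A_{ij}(0)=2\sigma_i\sigma_j+(3-\sigma_j^2)\delta_{ij},\qquad\sigma_j=\frac{|j|}{\sqrt{j^2+4M}}. \tag{19}$$

For $N=2$ these are exactly the coefficients $a,b,c$ of Ref. [1].

The second ingredient is the coupling to the drive. Appendix A proves that, with a suitable sign of each $w_j$,

$$c_j(I)/\sqrt{I_j}\ \text{ is analytic and strictly positive on all of }\Sigma_K. \tag{20}$$

This makes the drive (7) well defined at every amplitude. Together with Eq. (17), it also shows that the density of almost every state contains $N$ incommensurate frequencies.

In terms of the mismatches $\Phi_j=\theta_j-\psi_j$, the resonant part of $V$ and the averaged equations are

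$$V_0=\varepsilon\sum_{j\in K'}\frac{c_j(I)}{c_j(J)}\big(\chi g\cos\Phi_j-J_j'\sin\Phi_j\big), \tag{21}$$

$$\dot I=-\partial_\Phi V_0,\qquad\dot\Phi=\Omega(I)-\dot\psi+\partial_IV_0. \tag{22}$$

By Eq. (8), $I=J$, $\Phi=0$ is an exact solution of this system. The positivity of $A$ supplies a restoring force on the mismatches. It remains to control the terms that averaging discards.

## IV. Autoresonance conditions and construction of the chirp

Consider an arc in $\Sigma_{K'}$, and put $S'=K'\cup\{0\}$. For a nonzero integer vector $m=(m_j)_{j\in K'}$, let $n=m\cdot k$. Call $m$ *internal* if $n=0$ and *external* if $n\notin S'$. For external $m$, define the detuning $D_m=\Omega_n-m\cdot\Omega$.

Appendix B proves the main result provided that every arc satisfies four conditions.

**(a)** The arc is analytic and lies in the interior of $\Sigma_{K'}$, except that one action $I_\star$, $\star\in K'$, may have a simple zero at $s=\ell$. That mode is opened in this stage.

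**(b)** For internal $m$, $|m\cdot\Omega|\ge C^{-1}|m|^{-N-1}$ along the arc.

**(c)** For external $m$, $|d(e^{-s}D_m)/ds|\ge C^{-1}$ along the arc.

**(d)** If a mode is opened, then $|D_m|\ge C^{-1}|m|^{-N-1}$ at $s=\ell$ for all external $m$ with $m_\star=\pm1$.

For $N\ge3$, internal resonances are dense, and a typical path violates (b). We avoid them by moving backward from the target along the flows

$$\frac{d\Omega_j}{ds}=\Omega_j+bj\quad(j\in K'),\qquad\text{that is,}\qquad\frac{dI}{ds}=-A^{-1}(\Omega+bk), \tag{23}$$

with $b$ constant on each arc. Every internal frequency $m\cdot\Omega$ is then multiplied by $e^s$. So (b) holds on the whole path if it holds at $I^*$. This is true for almost every $I^*$, since $I\mapsto\Omega$ is a local diffeomorphism by Eq. (17).

We must show that such arcs can lead to $I=0$ without emptying the mode $n=0$. Apply Sec. III to $K'$, with $\delta=d/ds$. For $n\in S'$ we have $\delta\omega_n=\omega_n+bn+b_0$, with $b_0$ independent of $n$. Define

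$$\eta=q'\delta p-p'(\delta q-q-bp-b_0). \tag{24}$$

Near $G_n$ this equals $\eta_n+p'[q-\omega_n+b(p-n)]$, which is analytic. Hence $\eta$ is entire, and its behavior at infinity gives $\eta=\lambda^2+b\lambda+\text{const}$. Also $r_n=W_n\eta(\lambda_n)$, so the condition $\sum r_n=0$ fixes the constant. For any integer $n$, the choice $b=-2\lambda_n$ then gives

$$\eta(\lambda_n)=-\frac{\sum_{i\in S'}W_i(\lambda_i-\lambda_n)^2}{\sum_{i\in S'}W_i}<0. \tag{25}$$

Each $\eta(\lambda_n)$ is therefore an affine function of $b$ with at most one zero.

The polynomial $\eta$ determines the three rates that we need. Let $h_0=h(\lambda_0)$ be the maximum of $h$ on $G_0$. It is continuous on the closed simplex, analytic where $I_0>0$, and zero exactly where $I_0=0$. From Eq. (12), from Eq. (18), and from $\omega_n=q(\lambda_n)$ with $p(\lambda_n)=n$, we find

$$\begin{aligned}
\delta h_0&=-|h''(\lambda_0)|\,W_0\,\eta(\lambda_0),\\
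\delta I_j&=-\tfrac12p'(\lambda_j)W_j\,\eta(\lambda_j)&&(j\in K',\ I_j=0),\\
T_n\equiv\delta\Omega_n-\Omega_n-bn&=-\eta(\lambda_n)/p'(\lambda_n)&&(n\notin S').
\end{aligned}\tag{26}$$

Note that $d(e^{-s}D_m)/ds=e^{-s}T_n$.

At any point of $\Sigma_{K'}$, we can now choose $b$ near $-2\lambda_0$ so that the first rate in Eq. (26) is positive and all the others are nonzero. With this $b$ fixed, the rates stay uniformly away from zero in a neighborhood of the point, because $T_n=-n^2+O(|n|)$. We shrink the neighborhood so that no further action vanishes in it.

Cover the compact set $\{h_0\ge h_0(I^*)\}\subset\Sigma_{K'}$ by finitely many such neighborhoods. There is then a step length $\ell_0>0$ such that, from every point of the set, one of the chosen flows stays in its neighborhood for a time $\ell_0$ or until an action vanishes.

Start at $I^*$ with $K'=K$ and repeat such steps. Whenever an action vanishes, end the step and remove that mode from $K'$. At most $N$ steps end in this way. Every other step raises the bounded function $h_0$ by a fixed amount. The process therefore reaches $I=0$ in finitely many steps. Its arcs satisfy (b) and (c), and they satisfy (a) unless several actions vanish together.

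We next show that (d) holds almost everywhere on the face $I_\star=0$. First, none of the detunings in (d) vanishes identically on that face. Suppose that one did. Its derivatives along the face would vanish at $I=0$, and Eq. (19) would give

$$(3-\sigma_j^2)m_j=2\sigma_j\Xi,\qquad\Xi=\sigma_n-m_\star\sigma_\star-\sum_{i\ne\star}m_i\sigma_i,$$

for all $j\ne\star$. These $m_j$ all have the sign of $\Xi$. Since $0<\sigma_i<1$,

$$2>|\sigma_n-m_\star\sigma_\star|=|\Xi|+\sum_{i\ne\star}|m_i|\sigma_i\ge|m_j|\frac{3+\sigma_j^2}{2\sigma_j}\ge2|m_j|.$$

Thus $m_j=0$ for $j\neq\star$. As $m$ is external, $m_\star=-1$. But then $D_m(0)$ is twice a Bogoliubov frequency, a contradiction. This also proves (d) when the face is the single point $I=0$.

On a larger face, the zero set of each $D_m$ has measure zero by analyticity. For large $|m|$, Eq. (17) shows that the derivative of $D_m$ in the direction of $(m_j)_{j\ne\star}$ exceeds 1. The set where $|D_m|<|m|^{-N-1}$ then has measure at most $C|m|^{-N-1}$. These measures are summable, so the Borel-Cantelli lemma gives (d) almost everywhere. Points where a second action vanishes also form a null subset of the face.

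Finally, there are only countably many possible sequences of steps. For each sequence, the point of arrival on a face depends on $I^*$ through flow maps and projections along flows transverse to faces. This dependence is a submersion, so null sets have null preimages. Hence (a)–(d) hold for almost every target.

For $N\le2$ there are no exceptional targets. Condition (b) is empty for $N=1$. For $K=\{i,j\}$ it only requires $\Omega_i/i\ne\Omega_j/j$, which follows from the strict convexity of $\omega_n$. We begin with one short extra step, whose length $s$ and parameter $b$ can vary in open intervals. Its endpoint $\Omega=e^s\Omega(I^*)+b(e^s-1)k$ covers an open set. We place it at a point from which the preceding construction works.

We end with the other drive of Ref. [1], modulation of the interaction strength, for which $V=\langle f|\varphi|^4\rangle$. The only change is that $c_j$ becomes the corresponding harmonic of $|\varphi|^4$, which equals $2Mc_j[1+O(|I|)]$. Since $h_0$ can be increased from every $I\ne0$, its only maximum is at $I=0$. The path therefore shrinks to 0 as $I^*\to0$. So the main result also holds for this drive in a neighborhood of the uniform state that does not depend on $\varepsilon$.

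## V. Conclusions

We have proved that $N$ weak chirped waves excite almost every $N$-phase state of a repulsive BEC, and every two-phase state, with no restriction on its amplitude. The locking estimates (4) and the final accuracy (5) hold for the GP equation itself and tolerate small errors in the initial state. Shaping the amplitudes and chirps reduces the excitation time from order $\varepsilon^{-4/3}$ to the optimal order $\varepsilon^{-1}$. The nonlinear coefficients of Ref. [1] are recovered in the small-amplitude limit (19).

The drive requires knowledge of the mean density. The constants and the admissible range of $\varepsilon$ depend on the target, and we have not estimated them numerically. Attractive condensates, dissipation, and large-amplitude excitation by modulating the interaction are not covered and remain natural next problems.

## Appendix A: The coupling coefficients

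We use two more spectral facts [12,15], assuming first that all gaps in $S$ are open.

First, the torus is parametrized bijectively by the Dirichlet eigenvalues $\mu_n$, $n\in S$, each running around the two banks of $G_n$. The angles are $\theta_j=\pm\sum_n\int_{\lambda_n^-}^{\mu_n}(\zeta_j-\zeta_0)$, and the full set of $N+1$ angles is given by the same sums for the individual $\zeta_i$. Here $\zeta_i$ is a polynomial of degree at most $N$ times $d\lambda/y$, with period $2\pi\delta_{in}$ around $G_n$. The uniform measure on the torus is consequently proportional to

$$\prod_{n<n'}(\mu_{n'}-\mu_n)\prod_n\frac{|d\mu_n|}{|y(\mu_n)|}. \tag{A1}$$

Second, the trace formula reads $2\operatorname{Re}\varphi(0)=\pm(\sum\mu_n-\Lambda)$, where $\Lambda$ is the sum of the gap midpoints.

The terms $\varphi^2$ and $\bar\varphi^2$ vanish on averaging over the overall phase. Therefore

$$c_j=\text{torus average of }\ \tfrac12\Big(\sum\mu_n-\Lambda\Big)^2e^{i\theta_j}. \tag{A2}$$

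Exchanging all banks reverses the angles and leaves the $\mu_n$ unchanged. So the density at $x=0$ is even in $\theta$, and $c_j$ is real.

Let $S^\circ=S\setminus\{0,j\}$ and $Z(\lambda)=\exp[i\int^\lambda(\zeta_j-\zeta_0)]$. The periods of $\zeta_j-\zeta_0$ sum to zero and vanish on the gaps in $S^\circ$. Hence $Z$ is single valued outside the gaps and regular at infinity, and

$$\frac{Z'}Z=\frac{a\,\Pi(\lambda)}y,\qquad\Pi=\prod_{n\in S^\circ}(\lambda-\nu_n),\qquad\nu_n\in G_n, \tag{A3}$$

with real $a\ne0$. On $G_n$, the modulus $|Z|$ is a constant $\rho_n$. Green's formula gives $2\pi|\ln(\rho_j/\rho_0)|$ for the Dirichlet integral of $\ln|Z|$, so $\rho_j\ne\rho_0$.

In the upper half-plane let $\beta=\arg Z$. It is constant on each spectral band. It changes by opposite amounts $\pm\pi$ along $G_0$ and $G_j$, and by zero along the other gaps. We can thus normalize $Z(\infty)=\pm1$ so that $\beta$ is 0 or $\pi$ on every band. The normal derivative of $\beta$ vanishes on the gaps, so the maximum principle gives

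$$0<\beta<\pi\quad\text{inside every gap}. \tag{A4}$$

For a polynomial $F$, define on the upper bank

$$m_n[F]=\frac i\pi\int_{G_n}\frac{F\cos\beta}y\,d\lambda.$$

Contracting a large circle onto the gaps gives two identities,

$$\sum_{n\in S}\rho_n^{\pm1}m_n[\lambda^l]=\oint\frac{\lambda^lZ^{\pm1}}y\,d\lambda=Z(\infty)\times\begin{cases}0,&l<N,\\1,&l=N,\\\Lambda\mp a,&l=N+1.\end{cases} \tag{A5}$$

Write $\mathbf m_l$ for the column $(m_n[\lambda^l])_{n\in S}$. In Eq. (A2), averaging over the banks replaces $e^{i\theta_j}$ by $\pm\prod_n\cos\beta(\mu_n)$. The Vandermonde factor in Eq. (A1) then turns the integral into a sum of determinants:

- The terms $1$ and $\sum\mu_n$ give $\det(\mathbf m_0,\dots,\mathbf m_{N-1},\mathbf m_l)$ with $l=N$ and $l=N+1$.
- The term $(\sum\mu_n)^2$ gives the same determinant with $l=N+2$, plus $\det(\mathbf m_0,\dots,\mathbf m_{N-2},\mathbf m_N,\mathbf m_{N+1})$.

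By Eq. (A5), the $N$ columns $\mathbf m_0,\dots,\mathbf m_{N-1}$ are orthogonal to two independent vectors in $\mathbb R^{N+1}$. They are therefore dependent, and only the last determinant survives. Replacing its rows $0$ and $j$ by the two combinations (A5), we obtain

$$|c_j|=\frac{|a|}{|\rho_j/\rho_0-\rho_0/\rho_j|}\;
\frac{\big|\det(m_n[\lambda^l])_{n\in S^\circ,\ 0\le l\le N-2}\big|}{\big|\det\big(\pi^{-1}\int_{G_n}\lambda^l\,d\lambda/|y|\big)_{n\in S,\ 0\le l\le N}\big|}. \tag{A6}$$

An empty determinant equals 1. The determinant in the denominator is $\asymp1$, being the integral of the positive measure (A1) up to a constant.

In the numerator, change to the polynomial basis $a\Pi/(\lambda-\nu_i)$, $i\in S^\circ$, and put $B_{ni}=\rho_nm_n[a\Pi/(\lambda-\nu_i)]$. For any $n\in S$ other than $i$, Eq. (A3) and integration by parts give

$$B_{ni}=-\frac{\rho_n}\pi\int_{G_n}\frac{d\sin\beta}{\lambda-\nu_i}=-\frac{\rho_n}\pi\int_{G_n}\frac{\sin\beta\,d\lambda}{(\lambda-\nu_i)^2}<0, \tag{A7}$$

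where the sign follows from Eq. (A4). Equation (A5) gives $\sum_{n\in S}B_{ni}=0$. After rows $0$ and $j$ are deleted, the matrix is thus strictly diagonally dominant by columns. The determinant of such a matrix is at least the product of the margins of dominance, so

$$\det(B_{ni})_{n,i\in S^\circ}\ge\prod_{i\in S^\circ}|B_{0i}|>0. \tag{A8}$$

Hence $c_j\ne0$ whenever $I_0,I_j>0$. If other gaps are closed, we simply omit them from $S$.

Now let $I_j\to0$ with the other actions in $K$ fixed. The period on $G_0$ gives $|a|\asymp1$, and the $\nu_i$ stay separated. The ratios $\rho_n/\rho_0$, $n\ne j$, stay bounded above and below. So does $|B_{0i}|/\rho_0$, because $|\beta'|$ is comparable to the arcsine weight on $G_0$. Near $G_j$,

$$\frac{Z'}Z=\pm\frac{1+O(|\lambda-\lambda_j|+\gamma_j)}{\sqrt{(\lambda-\lambda_j^-)(\lambda-\lambda_j^+)}},$$

so $|\ln(\rho_j/\rho_0)|=\ln(1/\gamma_j)+O(1)$. Equations (A6) and (A8) now give $|c_j|\ge C^{-1}\gamma_j$, and $\gamma_j\asymp\sqrt{I_j}$.

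Finally, $c_je^{-i\theta_j}$ is the part of an analytic function of $w,\bar w$ that transforms like $w_j$ under shifts of the angles. It is therefore $w_j$ times an analytic function of $I$. We have shown that this real function has no zero on the connected set $\Sigma_K$, which proves statement (20).

## Appendix B: Reduction to $N$ degrees of freedom with error bounds

Consider one stage satisfying (a)–(d). All time integrals below are within this stage. For $j\in K'$, put

$$\xi_j=w_je^{i\psi_j}=\sqrt{I_j}\,e^{-i\Phi_j},\qquad X_j=I_j-J_j,$$

and let $u$ collect the remaining $w_n$. If no mode is opened, statements about $\star$ are to be omitted.

By (a), $J'/g$ and $J_\star/\tau^2$ are smooth, $J_\star\asymp\tau^2$, and the other $J_j\asymp1$. By statement (20), the complex driving amplitudes $F_j=(\chi g-iJ_j')/c_j(J)$ obey

$$\begin{gathered}|F_j|\le Cg,\quad|\dot F_j|\le C\varepsilon\quad(j\ne\star),\\
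|F_\star|\le C(1-\tau),\quad|\dot F_\star|\le C(\varepsilon+|\dot\chi|),\quad|\dot\psi-\Omega(J)|\le C\varepsilon\chi/\tau.\end{gathered} \tag{B1}$$

Split the stage into two *layers*, $\tau\le\tau_1$ and $\tau\ge1-\tau_1$, and a *middle part*. Here $\tau_1=C_1\varepsilon^{1/3}$, with a large constant $C_1$ chosen below. Let $\varpi=\varepsilon^{2/3}$ in the layers and $\varpi=\sqrt{\varepsilon g}$ in the middle. We measure the error by

$$\varrho=\varpi^{-1/2}|X|+\varpi^{1/2}|\Phi|.$$

In the first layer, the contribution of mode $\star$ is replaced by $|\Delta|$, where $\Delta=\xi_\star-\sqrt{J_\star}$. These definitions agree up to constants at the edges of the layers.

We shall prove that the bound

$$\varrho+\|u\|\le C\varepsilon^{1/2}L \tag{B2}$$

holds throughout the stage, with a larger constant, if it holds at $\tau=0$. Induction over the stages then gives Eq. (4). Equation (5) follows because the actions are conserved for $t\ge T$, and the inverse normal form map is Lipschitz near the compact torus.

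By continuity, it suffices to prove Eq. (B2) under the weaker provisional assumption $\varrho+\|u\|\le\varepsilon^{1/2}L^2$. This assumption and Eq. (2) imply

$$|X|+\|u\|^2\le\varepsilon^{2/3},\qquad|\dot\xi_j|\le C(\varepsilon^{2/3}|\xi_j|+\varepsilon),\qquad|\xi_\star|\le C(\tau+\varepsilon^{1/2}L), \tag{B3}$$

and $|X|/\tau^2\le C\varepsilon^{1/6}L^2$ for $\tau\ge\tau_1$.

The driving vector field is analytic on $H^1$, and hence in $w$. Expanding in $u$ and using translation invariance, we write $V=V_0+V_1+V_2+V_3$, where

$$V_1=\varepsilon\sum_{m\ \rm internal}a_me^{-im\cdot\psi},\qquad V_2=\varepsilon\sum_{m\ \rm external}b_me^{-im\cdot\psi}\bar u_{m\cdot k}+\text{c.c.} \tag{B4}$$

The coefficients are linear in $F,\bar F$ and analytic in $\xi,\bar\xi$. They and their derivatives decay as $e^{-2c|m|}$ for some $c>0$. The remainder $V_3$ and its $\xi$ derivatives are $O(\varepsilon\|u\|^2)$, and $\|\partial V_3/\partial\bar u\|\le C\varepsilon\|u\|$.

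### 1. Undriven modes

Put $g_m=g+\varepsilon^{1/2}L$, and add $1-\tau$ to this weight when $m_\star=\pm1$. If $m_\star\ne\pm1$, the part of $b_m$ produced by the wave $\star$ vanishes at $\xi_\star=0$. Equations (B1) and (B3) therefore give, in all cases,

$$|b_m|+\varepsilon^{-1/2}|\dot b_m|\le Cg_me^{-2c|m|}. \tag{B5}$$

The same bound holds for $\partial_\Phi b_m$.

Introduce regularized divisors $d_m=[D_m(J)+i\varepsilon^{1/2}]^{-1}$, which satisfy $|\dot d_m|\le C|m|\varepsilon^{1/2}|d_m|$. Since $g\,d\tau$ is proportional to $ds$, condition (c) gives $\int(g+\varepsilon^{1/2}L)|d_m|\,d\tau\le CL$.

If $m_\star=\pm1$, condition (d) gives $|d_m|\le C|m|^{N+1}$ for $\tau\le C^{-1}|m|^{-N-2}$. For larger $\tau$ we have $1-\tau\le C|m|^{N+2}g$. Thus the function

$$\mathcal B(t)=\varepsilon\sum_me^{-c|m|}g_m|d_m|$$

satisfies $\mathcal B\le C\varepsilon^{1/2}$ and $\int\mathcal B\,dt\le CL$.

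Define $\tilde u_n=u_n+\varepsilon\sum_{m\cdot k=n}d_mb_me^{-im\cdot\psi}$, so that $\|\tilde u-u\|\le C\mathcal B$. Uniformly in $m$,

$$\Omega_n(I)-m\cdot\dot\psi=d_m^{-1}+O(|m|\varepsilon^{1/2}). \tag{B6}$$

Differentiating $\tilde u$ therefore cancels the forcing by $V_2$ and leaves

$$i\dot{\tilde u}_n=\Omega_n(I)\tilde u_n+\mathcal R_n,\qquad\|\mathcal R\|\le C(\varepsilon^{1/2}\mathcal B+\varepsilon\|\tilde u\|).$$

The $\Omega_n$ are real, and the stage lasts a time $1/\varepsilon$. Gronwall's inequality yields

$$\|u\|+\|\tilde u\|+\int\|\mathcal R\|\,dt\le C\varepsilon^{1/2}L. \tag{B7}$$

Let $I_\perp=(|u_n|^2)$ and $\tilde I_\perp=(|\tilde u_n|^2)$, measured in the action norm of Sec. II. It follows that $\tilde I_\perp$ has size and total variation $O(\varepsilon L^2)$. The time integral of the norm of $I_\perp-\tilde I_\perp$ is $O(\varepsilon^{1/2}L^2)$.

### 2. Driven actions

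We integrate the oscillating terms of $\dot I=-\partial_\Phi V$ by parts. Define

$$Y_1=i\varepsilon\sum_m\frac{\partial_\Phi a_m}{m\cdot\Omega(J)}e^{-im\cdot\psi},\qquad Y_2=-i\varepsilon\sum_md_m\,\partial_\Phi b_m\,e^{-im\cdot\psi}\bar u_{m\cdot k}+\text{c.c.}$$

By (b), $|Y_1|\le C\varepsilon$ and $|\dot Y_1-\partial_\Phi V_1|\le C\varepsilon(|X|+\Theta)$, where

$$\Theta=|\dot F|+|\dot\psi-\Omega(J)|+\varepsilon L^2.$$

We used $|\dot\xi|\le C(|X|+\Theta)$. Equation (B1) gives $\Theta\le C\varepsilon^{2/3}$ and $\int\Theta\,dt\le CL^2$.

By Eqs. (2), (B5) and (B6), $|Y_2|\le C\mathcal B\|u\|$ and $|\dot Y_2-\partial_\Phi V_2|\le C\mathcal B(\varepsilon^{1/2}\|u\|+\varepsilon)$. Including $V_3$, we obtain

$$\frac d{dt}(X+Y_1+Y_2)=-\partial_\Phi V_0-\varepsilon J'+O(\varepsilon|X|)+e_0,\qquad\int|e_0|\,dt\le C\varepsilon L^2. \tag{B8}$$

### 3. The layers

Each layer lasts a time $O(\varepsilon^{-2/3})$, and $g=O(\varepsilon^{1/3})$ in it. In the first layer, $\Phi$ excludes mode $\star$, and $|X_\star|\le C\varepsilon^{1/3}|\Delta|$. Subtracting the exact solution of Eq. (22) gives, for $j\ne\star$,

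$$\begin{aligned}\dot X_j&=O(\varepsilon^{4/3}|\Phi|+\varepsilon|X|)+\dots,\\
\dot\Phi_j&=O(|X|+\varepsilon L^2),\\
\dot\Delta&=O(\varepsilon^{2/3}|\Delta|+\varepsilon^{1/3}|X|+\varepsilon|\Phi|)+\dots\end{aligned}$$

By Eq. (B8), the terms omitted in the first line have time integrals $O(\varepsilon L^2)$.

The terms omitted in the last line are $O(\varepsilon^{1/3}\|u\|^2+\varepsilon\|u\|)$ and the internal sum $-i\,\partial V_1/\partial\bar\xi_\star$. Integrating this sum by parts as above gives $O(\varepsilon)$. Together, these terms have time integrals $O(\varepsilon^{2/3}L^2)$. Hence

$$\varrho(t)\le C\varrho(t_0)+C\varepsilon^{2/3}L^2+C\varepsilon^{2/3}\int_{t_0}^t\varrho\,dt'.$$

Gronwall's inequality carries Eq. (B2) across the first layer. The last layer is the same, with all driven modes treated as $j\ne\star$.

### 4. The middle part

Here $\chi=1$. Let $\Gamma=\partial\Omega/\partial I_\perp$ and $A$ be evaluated at $J$, and set

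$$\tilde X=X+Y_1+Y_2-A^{-1}\Gamma\tilde I_\perp=X+O(\varepsilon L^2).$$

By step 1, $\tilde X$ also satisfies an equation of the form (B8). Taylor expansion gives

$$\Omega(J+X,I_\perp)=\Omega(J+\tilde X,0)+AY_1+AY_2+\Gamma(I_\perp-\tilde I_\perp)+O(\varepsilon^{5/3}L^2).$$

The absolute values of the last three terms have time integrals $O(\varepsilon^{1/2}L^2)$. The same is true of $\partial_I(V_2+V_3)=O(\varepsilon\|u\|/\tau)$.

The only other perturbation in the phase equation is $AY_1+\partial_IV_1$. It is an internal sum, with coefficients $O(\varepsilon/\tau)$ whose time derivatives are $O(\varepsilon^{5/3}/\tau)$. One more integration by parts removes it through a change $\tilde\Phi=\Phi+O(\varepsilon/\tau)$. The remainder has absolute integral $O(\varepsilon^{2/3}L)$.

Equation (21) can be written as

$$V_0=\varepsilon g\,\mathcal V(X/\tau^2,\Phi,\tau). \tag{B9}$$

The function $\mathcal V$ is smooth near zero in its first two arguments, uniformly for $0\le\tau\le1$, and $\partial_\Phi^2\mathcal V(0,0,\tau)$ is minus the identity. Replacing $(X,\Phi)$ by $(\tilde X,\tilde\Phi)$ thus changes $\partial_\Phi V_0$ by $O(\varepsilon^2L^2/\tau)$ and $\partial_IV_0$ by $O(\varepsilon^2L^2/\tau^3)$.

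Let $\mathcal H(\tilde X,\tilde\Phi,\tau)$ be $E+V_0$ minus its first-order Taylor polynomial at $(J,0)$. We have shown that

$$\dot{\tilde X}=-\partial_{\tilde\Phi}\mathcal H+O(\varepsilon|\tilde X|)+e_1,\qquad\dot{\tilde\Phi}=\partial_{\tilde X}\mathcal H+e_2, \tag{B10}$$

with $\int|e_1|\,dt\le C\varepsilon L^3$ and $\int|e_2|\,dt\le C\varepsilon^{1/3}L^2$.

Now rescale by $\hat X=\varpi^{-1/2}\tilde X$ and $\hat\Phi=\varpi^{1/2}\tilde\Phi$. Then $\hat\varrho=|\hat X|+|\hat\Phi|$ differs from $\varrho$ by $O(\varepsilon^{2/3}L^2)$. Without its error terms, Eq. (B10) becomes Hamiltonian, with Hamiltonian $-\varpi\mathcal E$, where

$$\mathcal E=-\frac{\mathcal H}\varpi-\frac{\dot\varpi}{2\varpi^2}\hat X\cdot\hat\Phi=\tfrac12\hat X\cdot A\hat X+\tfrac12|\hat\Phi|^2+\mathcal E_1.$$

Put $\mu=(\varepsilon/g^3)^{1/2}$. Both $\dot\varpi/\varpi^2$ and $\varpi/\tau^2$ are $O(\mu)$, and their $\tau$ derivatives are $O(\mu/g)$. Taylor's formula and Eq. (B9) therefore give

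$$|\mathcal E_1|+g|\partial_\tau\mathcal E_1|\le C(\mu+\varpi^{-1/2}\hat\varrho)\hat\varrho^2,\qquad|\nabla\mathcal E|\le C\hat\varrho.$$

We have $\mu\le C_1^{-3/2}$, and the provisional assumption gives $\varpi^{-1/2}\hat\varrho\le C\varepsilon^{1/6}L^2$. Choose $C_1$ large and then $\varepsilon$ small. By Eq. (17), $\mathcal E\asymp\hat\varrho^2$.

The Hamiltonian motion changes $\mathcal E$ only through its explicit time dependence. Consequently,

$$\frac d{dt}\sqrt{\mathcal E}\le C\varepsilon\Big[1+\frac{\mu+\varpi^{-1/2}\hat\varrho}g\Big]\sqrt{\mathcal E}+C\big(\varpi^{-1/2}|e_1|+\varpi^{1/2}|e_2|\big). \tag{B11}$$

The time integral of the coefficient of $\sqrt{\mathcal E}$ is at most

$$C\int_{\tau_1}^{1-\tau_1}\big(1+\varepsilon^{1/2}g^{-5/2}+\varepsilon^{1/4}L^2g^{-5/4}\big)\,d\tau\le C.$$

The last term in Eq. (B11) has time integral $O(\varepsilon^{2/3}L^3+\varepsilon^{7/12}L^2)$, which is $o(\varepsilon^{1/2})$. Gronwall's inequality gives $\varrho\le C\varepsilon^{1/2}L$ throughout the middle part.

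Together with Eq. (B7) and step 3, this proves Eq. (B2). For small $\varepsilon$, that bound is strictly stronger than the provisional assumption. The proof of the main result is complete.
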